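\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\Kh}{\widehat K}
\newcommand{\nb}{\bar\nu}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Haagerup property and strict ergodicity]{The Haagerup property and strictly ergodic actions on locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally compact groups, Haagerup property, Radon measures, Jewett--Krieger theorem}

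\begin{abstract}
Delabie, Jolissaint and Zumbrunnen characterized the Haagerup property by the existence of a measure-preserving $C_0$-action with an invariant mean. We show that this action can be chosen to be a continuous, free and minimal action on a locally compact space, with only one invariant Radon measure up to scaling. Moreover, every closed subgroup which is not locally elliptic acts ergodically on all its Cartesian powers. The main step is a Jewett--Krieger theorem without any amenability assumption: every free ergodic action of a locally compact, second countable group which preserves a $\sigma$-finite measure has a free, strictly ergodic, locally compact model. We also prove the nonsingular version of this theorem.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a locally compact, second countable (lcsc) group, and it is non-compact unless we say otherwise. It has the \emph{Haagerup property} if the constant function $1$ is a limit, uniformly on compact sets, of normalized positive definite functions belonging to $C_0(G)$; see \cite{ccjjv}.

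Amenable groups are those which act properly on some locally compact space with an invariant Radon measure and an invariant mean. Starting from this fact, Delabie, Jolissaint and Zumbrunnen \cite{DJZ} characterized the Haagerup property by replacing properness with a weaker condition. They call a measure-preserving action on $(\Om,\mu)$ a \emph{$C_0$-dynamical system} if $\mu(gA\cap B)\to0$ as $g\to\infty$ for all sets $A,B$ of finite measure. Their theorem says that $G$ has the Haagerup property if and only if it has a $\sigma$-finite $C_0$-dynamical system with almost invariant non-negative unit vectors in $L^2(\Om,\mu)$.

The ergodic properties of this system have since been improved. Danilenko \cite[Theorem B]{Da1} made it essentially free and sharply weak mixing, with an exhausting F{\o}lner sequence. Arano, Isono and Marrakchi \cite[Theorem 7.7]{AIM} constructed a nonsingular analogue of type $\mathrm{III}_1$, and Danilenko \cite[Theorem B]{Da2} obtained actions of type $\mathrm{II}_\infty$ and of every type $\mathrm{III}_\lambda$ whose Cartesian powers are all ergodic. These are all statements about measure spaces, so the topological setting of the characterization of amenability is lost. Our aim is to recover it, in such a way that the measure is determined by the action.

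\begin{definition}
Let $G$ act continuously on a lcsc Hausdorff space $\Om$. The action is \emph{free} if every point has trivial stabilizer, and \emph{minimal} if every orbit is dense. It is \emph{strictly ergodic} if it is minimal and has, up to scaling, exactly one non-zero invariant Radon measure.
\end{definition}

A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup. For discrete groups this means locally finite.

\begin{theorem}\label{main}
A non-compact lcsc group $G$ has the Haagerup property if and only if it has a continuous action on a lcsc Hausdorff space $\Om$ with the following properties:
\begin{enumerate}
\item[(1)] the action is free and strictly ergodic, and its invariant Radon measure $\mu$ is infinite;
\item[(2)] $\lim_{g\to\infty}\mu(gA\cap B)=0$ for all Borel sets $A,B$ of finite measure;
\item[(3)] there are compact sets $\Om_1\subset\Om_2\subset\cdots$ whose interiors cover $\Om$ and such that, for every compact set $Q\subset G$,
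\[
\lim_{n\to\infty}\ \sup_{g\in Q}\frac{\mu(g\Om_n\bigtriangleup\Om_n)}{\mu(\Om_n)}=0;
\]
\item[(4)] if $H=G$, or if $H$ is any closed subgroup which is not locally elliptic, then the diagonal action of $H$ on $(\Om^d,\mu^{\otimes d})$ is ergodic for every $d\ge1$.
\end{enumerate}
If $G$ is totally disconnected, then $\Om$ can be chosen totally disconnected.
\end{theorem}

\begin{remark}
If $G$ is discrete and has no infinite locally finite subgroup, then (4) applies to all its infinite subgroups. In general, locally elliptic subgroups cannot all be included. Indeed, consider a $C_0$-dynamical system of $G=\bigoplus_\N\Z/2\Z$ and a set $A$ with $0<\mu(A)<\infty$. Choose inductively $g_n\notin H_{n-1}=\langle g_1,\dots,g_{n-1}\rangle$ so that $\sum_{h\in g_nH_{n-1}}\mu(hA\cap A)<2^{-n}\mu(A)$, and put $H=\bigcup_nH_n$. The set $W=A\setminus\bigcup_{e\ne h\in H}hA$ has positive measure and disjoint $H$-translates. Hence $H(W\times W)$ and $H(W\times g_1W)$ are disjoint, and $H$ is not ergodic on $\Om^2$.
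\end{remark}

The difficult part of Theorem \ref{main} is (1). We deduce it from the following result, which makes no assumption on the group.

\begin{theorem}\label{model}
Let $G$ be any lcsc group, with an essentially free, ergodic, nonsingular Borel action on a non-zero standard $\sigma$-finite measure space $(X,\mu)$. There are a free, minimal, continuous action of $G$ on a lcsc Hausdorff space $\Om$, and an equivariant Borel injection $\iota$ from an invariant conull Borel subset of $X$ into $\Om$, with the following properties.
\begin{enumerate}
\item[(a)] If $\mu$ is invariant, then $\iota_*\mu$ is a Radon measure and the action on $\Om$ is strictly ergodic.
\item[(b)] In general, there are a Radon measure $\omega$ equivalent to $\iota_*\mu$ and a continuous function $c:G\times\Om\to(0,\infty)$ such that
\begin{equation}\label{RN}
\omega(gA)=\int_Ac(g,\cdot)\,d\omega\qquad(g\in G,\ A\subset\Om\text{ Borel}),
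\end{equation}
and every Radon measure satisfying \eqref{RN} is a multiple of $\omega$.
\end{enumerate}
The space $\Om$ is locally homeomorphic to the product of $G$ with a totally disconnected compact space.
\end{theorem}

For $G=\Z$, assertion (a) is the theorem of Jewett \cite{Je} and Krieger \cite{Kr} when $\mu$ is finite, and that of Yuasa \cite{Yu} when $\mu$ is infinite. The former was extended to amenable groups by Weiss and Rosenthal (see \cite{We1}). Rank-one actions come with locally compact models of this kind (see \cite{DV}). For arbitrary groups, compact \emph{minimal} models were constructed by Weiss \cite{We2} for countable groups, by Jahel and Zucker \cite{JZ} for lcsc groups, and by Hartman and Zimhoni \cite{HZ} for nonsingular actions of countable groups. These three results do not give uniqueness of the measure. In fact, uniqueness cannot always be achieved on a compact space, even when $\mu$ is an invariant probability measure (Remark \ref{compact}).

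As in \cite{DJZ}, the Haagerup property enters through the following result.

\begin{theorem}[{\cite[Theorem 2.2.2]{ccjjv}}]\label{mixing}
If $G$ has the Haagerup property, it has a strongly mixing, measure-preserving Borel action on a standard probability space $(S,\sigma)$ with Borel sets $A_n$ such that $\sigma(A_n)=1/2$ and $\sigma(gA_n\bigtriangleup A_n)\to0$ uniformly on compact subsets of $G$.
\end{theorem}

Let us outline the proof. Section 2 produces a measurable system satisfying (2) and (4) and having F{\o}lner sets. It is the restricted infinite product of \cite{DJZ}, in the form given to it in \cite{Da1} following Hill \cite{Hi}. Only the choice of parameters and the proof of (4) are different.

Section 3 is the core of the article. On a cross section of the action, we look for a set $K$ of positive measure on which local averages converge in a uniform sense. There are no Rokhlin towers, so we proceed by deleting small sets at infinitely many stages. Each stage imposes a local condition on the surviving points. A deletion may violate the earlier conditions and thus force further deletions, and the problem is to show that this cascade removes little measure. This is done in Proposition \ref{step}. Section 4 builds $\Om$ from $K$.

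\section{Proof of Theorem \ref{main}, Part 1}

\begin{proposition}\label{measurable}
If $G$ has the Haagerup property, it has an essentially free, measure-preserving Borel action on a standard $\sigma$-finite space $(X,\mu)$ which satisfies conditions (2) and (4) of Theorem \ref{main}. Moreover, there are Borel sets $X_n$ with $\mu(X_n)=2^n$ such that $2^{-n}\mu(gX_n\bigtriangleup X_n)\to0$ uniformly on compact sets.
\end{proposition}

\begin{proof}
Let $(S,\sigma)$ be as in Theorem \ref{mixing}. The group $G$ has an essentially free, mixing, probability measure-preserving action \cite[Remark 1.1]{KPV}. Taking a product with it, we may assume that the action on $S$ is essentially free.

A \emph{test function} of type $(m,d)$ is a bounded Borel function on $(S^m)^d$ with integral zero. Fix a sequence $(\f_i)$ of test functions which contains an $L^1$-dense set of those of each type, and such that the type $(m,d)$ of $\f_i$ satisfies $m\le i$.

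\emph{Choice of parameters.} We choose inductively Borel sets $B_n\subset S$ and compact symmetric neighbourhoods $Q_1\subset Q_2\subset\cdots$ of $e$ whose interiors cover $G$. Given $Q_n$, take $B_n$ with $\sigma(B_n)=1/2$ and
\begin{equation}\label{Bn}
2\sigma(gB_n\cap B_n)\ge1-2^{-n}\qquad(g\in Q_n).
\end{equation}
For $\f$ of type $(m,d)$ with $m\le n$, let $\f^{(n)}=\f\otimes\chi_{(B_{m+1}\times\dots\times B_n)^d}$. This is a test function of type $(n,d)$, so its coefficient $g\mapsto\langle g\f^{(n)},\f^{(n)}\rangle$ vanishes at infinity. By expanding the $L^2$-norm, we find an integer $M$ and a compact symmetric set $C\ni e$ such that
\begin{equation}\label{avg}
\Big\Vert\frac1M\sum_{a=1}^Mh_a\f_i^{(n)}\Big\Vert_1\le\frac1n\qquad(i\le n)
\end{equation}
whenever $h_a^{-1}h_b\notin C$ for all $a\ne b$. Here each factor $S$ carries the measure $2\sigma$. Call such a family $h_1,\dots,h_M$ \emph{$n$-separated}.

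Put $L_1=\{e\}$ and $L_{a+1}=Q_nL_aC$. Let $H$ be a subgroup such that the group generated by $H\cap Q_n$ is not relatively compact. A shortest word in $H\cap Q_n$ which lies outside $L_aC$ is an element $h_{a+1}$ of $H\cap L_{a+1}$. With $h_1=e$, this gives an $n$-separated family in $H\cap L_M$. We choose $Q_{n+1}$ large enough to contain $L_M$, as well as one $n$-separated family of the non-compact group $G$. Thus, for each $H$ as in (4) and all large $n$, the set $H\cap Q_{n+1}$ contains an $n$-separated family.

\emph{The system.} Let $G$ act diagonally on $X=\prod_{j\ge1}S$, and put $X_n=S^n\times\prod_{j>n}B_j$. The measures $\bigotimes_{j\le n}2\sigma\otimes\bigotimes_{j>n}2\sigma|_{B_j}$ on the sets $X_n$ are compatible. They define a $\sigma$-finite measure $\mu$ carried by $\bigcup_nX_n$, and $\mu(X_n)=2^n$. If $A=\prod_jA_j$ with $A_j=B_j$ for large $j$, then \eqref{Bn} gives
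\[
\mu(gA)=\lim_n\mu(gA\cap X_n)=\mu(A)\lim_n\prod_{j>n}2\sigma(gB_j\cap B_j)=\mu(A).
\]
The equality extends to all Borel subsets of $\bigcup_nX_n$. Hence $\mu(gA)\ge\mu(A)$ for every Borel set $A$, and the same inequality for $g^{-1}$ shows that $\mu$ is invariant. The action is essentially free, as one sees on the first coordinate. Moreover,
\begin{equation}\label{overlap}
2^{-n}\mu(gX_n\cap X_n)=\prod_{j>n}2\sigma(gB_j\cap B_j).
\end{equation}
This is at least $1-2^{-n}$ for $g\in Q_{n+1}$, which proves the last assertion. As $g\to\infty$, each factor is at most $1$ and tends to $1/2$, so \eqref{overlap} tends to $0$. Every set of finite measure is approximated by its intersections with the $X_n$, and (2) follows.

\emph{Ergodicity.} Given a test function $\f$ of type $(m,d)$, let $\widetilde\f$ be the function on $X^d$ which is $\f$ of the first $m$ coordinates on $X_m^d$, and $0$ elsewhere. For fixed $d$, the corresponding functions $\widetilde\f_i$ are dense among the functions of integral zero in $L^1(X^d)$. Let $n\ge m$ and $h\in Q_{n+1}$. The functions $h\widetilde\f$ and $(h\f^{(n)})^\sim$ both have norm $\Vert\widetilde\f\Vert_1$. They agree on $(hX_n\cap X_n)^d$, which carries a proportion at least $(1-2^{-n})^d$ of that norm. So their distance is at most $2d\,2^{-n}\Vert\widetilde\f\Vert_1$.

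Together with \eqref{avg}, this shows that, for $H$ as in (4), suitable convex combinations of $H$-translates of $\widetilde\f_i$ tend to $0$ in $L^1(X^d)$. An $H$-invariant function $f\in L^\infty(X^d)$ therefore satisfies $\int f\widetilde\f_i=0$ for all these $i$, and is constant.
\end{proof}

\section{Proof of Theorem \ref{main}, Part 2}

This section and its notation are independent of the previous one. Let $\Gamma$ be a countable group with an ergodic nonsingular Borel action on a standard probability space $(Y,\nu)$, and let $\Rr$ be the orbit relation. Let $\rho:\Rr\to(0,\infty)$ be the Radon--Nikodym cocycle. Thus $\rho(x,y)\rho(y,z)=\rho(x,z)$ and
\begin{equation}\label{MT}
\int\sum_y\kappa(x,y)\,d\nu(x)=\int\sum_x\kappa(x,y)\rho(x,y)\,d\nu(y)
\end{equation}
for every Borel function $\kappa\ge0$ on $\Rr$. \emph{We assume that each function $\rho_\gamma(y)=\rho(\gamma y,y)$ is bounded.}

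A Borel set $E\subset\Rr$ is \emph{bounded} if it is covered by the graphs of finitely many elements of $\Gamma$. We write $E[A]=\{y:(x,y)\in E\text{ for some }x\in A\}$. If $E$ is bounded, there is a constant $C_E$ with $\nu(E[A])\le C_E\,\nu(A)$ for all Borel sets $A$. If $\A$ is an algebra of subsets of $Y$, then $C(\A)$ denotes the space of uniform limits of $\A$-simple functions. The goal of the section is the following.

\begin{proposition}\label{core}
Let $\A_0$ be a countable family of Borel subsets of $Y$. There are a countable $\Gamma$-invariant algebra $\A\supset\A_0$ of Borel sets, with $\rho_\gamma\in C(\A)$ for all $\gamma$, and a set $K\in\A$ with $\nu(K)\ge1/2$, such that:
\begin{enumerate}
\item[(a)] if $A\in\A$ and $\nu(A\cap K)>0$, then finitely many $\Gamma$-translates of $A\cap K$ cover $K$;
\item[(b)] integration against $\nu_K=\nu(\,\cdot\cap K)/\nu(K)$ is the only state $m$ on $C(\A)$ with $m(\chi_K)=1$ such that, for all $\gamma\in\Gamma$,
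\begin{equation}\label{conf}
m(f)=m\big((f\circ\gamma)\rho_\gamma\big)\quad\text{whenever $f\in C(\A)$ vanishes off $K\cap\gamma K$.}
\end{equation}
\end{enumerate}
\end{proposition}

We begin with the averages to be used. An \emph{averaging kernel} on a Borel set $K$ is a Borel function $t\ge0$, supported on a bounded subset of $K\times K$, such that
\[
\sum_yt(x,y)=1\quad(x\in K),\qquad\sum_xt(x,y)\rho(x,y)=1\quad(y\in K).
\]
Products and finite convex combinations of averaging kernels are averaging kernels.

\begin{lemma}\label{kernel}
Let $\nu(K)>0$, let $A_1,\dots,A_r$ be Borel sets, and let $\ep>0$. There is an averaging kernel $t$ on $K$ such that $|\sum_{y\in A_i}t(x,y)-\nu_K(A_i)|\le\ep$ for all $i$ and all $x\in K$ outside a Borel set of measure at most $\ep$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and distinct $x,y\in K$, put $p_\gamma(x,y)=\frac12\min(1,\rho(y,x))$ if $y=\gamma^{\pm1}x$, and $p_\gamma(x,y)=0$ otherwise. Define $p_\gamma(x,x)$ so that the rows have sum $1$. Then $p_\gamma(x,y)\rho(x,y)=p_\gamma(y,x)$, so $p_\gamma$ is an averaging kernel. It defines a contraction $P_\gamma$ of $L^2(K,\nu)$ with
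\[
\langle f-P_\gamma f,f\rangle=\frac12\int_K\sum_yp_\gamma(x,y)|f(x)-f(y)|^2\,d\nu(x).
\]
Let $P$ be a convex combination of all the $P_\gamma$ with positive coefficients. By ergodicity, its fixed vectors are the constants. By the mean ergodic theorem, some Ces\`aro average of its powers sends each $\chi_{A_i\cap K}$ as close as we wish to $\nu_K(A_i)$ in $L^2$. In this average, replace $P$ by a finite convex combination of the $P_\gamma$ which is close to it in norm, and apply Chebyshev's inequality.
\end{proof}

The second tool is a local condition which forces a subset of $K$ to be large for every state satisfying \eqref{conf}. Let $N\subset K\times K$ be bounded and symmetric and contain the diagonal of $K$, and suppose that $|N[x]|\le M$ for all $x$. Let $0<\eta<1$, $q=1+\eta$ and $L\ge1$. A \emph{weight} is a Borel function $h:K\to\{0,q,q^2,\dots,q^L\}$. For $x,y\in K$ and $s>0$, put
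\[
Nh(x)=\sum_{z\in N[x]}h(z),\qquad
\ell_h(y,s)=\sum_{x\in N[y]}\frac{s\,\rho(x,y)}{s+\sum_{z\in N[x]\setminus\{y\}}h(z)}.
\]
Note that $\ell_h(y,s)$ is non-decreasing in $s$ and non-increasing in $h$. If each point shares its mass among its $N$-neighbours in proportion to $h$, then $\ell_h(y,h(y))$ is the load received by $y$. We call $h$ \emph{balanced} if $\ell_h(y,h(y))\le q^2$ whenever $h(y)>0$. The next proof uses a matrix scaling procedure, of the kind used for proportional allocation in \cite{AZM}.

\begin{lemma}\label{balance}
For every Borel set $D\subset K$, there is a balanced weight $h$ which vanishes on $D$ and satisfies
\[
\nu(\{y\in K:h(y)=0\})\le\frac1\eta\Big(q\,\nu(D)+\frac{\log M}{L\log q}\Big).
\]
\end{lemma}

\begin{proof}
Start from $h_0=q^L\chi_{K\setminus D}$. Let $O_j$ be the set of $y$ with $h_j(y)>0$ and $\ell_{h_j}(y,h_j(y))>q^2$. Define $h_{j+1}$ by lowering $h_j$ to the next allowed value on $O_j$. The sequence $(h_j)$ is eventually constant on each finite set, so its limit $h$ is balanced.

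We claim that
\[
\mathcal E(h_j)=\int_K\big(\log^+Nh_j-q\log^+h_j\big)\,d\nu
\]
is non-increasing in $j$. Put $r(x)=(1-1/q)\sum_{y\in N[x]\cap O_j}h_j(y)/Nh_j(x)$, an empty sum being $0$. If $r(x)>0$, then
\[
\max(1,Nh_{j+1}(x))\le(1-r(x))\,Nh_j(x).
\]
So $\log^+Nh_j-\log^+Nh_{j+1}\ge r$ everywhere. By \eqref{MT},
\[
\int_Kr\,d\nu\ge(1-1/q)\,q^2\nu(O_j)\ge q\log q\cdot\nu(O_j).
\]
On the other hand, $\int\log^+h_j$ decreases by exactly $\log q\cdot\nu(O_j)$. This proves the claim.

Put $b=L\log q$. Since $Nh\ge h$, we obtain
\[
-\eta b\,\nu(\{h>0\})\le\mathcal E(h)\le\mathcal E(h_0)\le-\eta b\,\nu(K)+qb\,\nu(D)+\log M,
\]
which is the required inequality.
\end{proof}

We now formalize the deletions, which form a process of bootstrap percolation type. Weights have to be stored along with the surviving points, so we work with Borel sets $V\subset Y\times\{0,\dots,k\}$, whose elements we call \emph{sites}. We denote by $\pi$ the projection to $Y$, by $\nb$ the product of $\nu$ with counting measure, and by $K(V)=\{y:(y,0)\in V\}$ the \emph{base} of $V$.

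\begin{definition}
A \emph{rule} on $V$ assigns to every Borel set $S\subset V$ a Borel set $\Phi(S)\subset S$, subject to the following condition. There is a bounded set $E$, called a \emph{range} of $\Phi$, such that
\begin{equation}\label{local}
v\in\Phi(S)\ \text{ and }\ S\cap\pi^{-1}(E[\pi v])\subset S'\quad\Longrightarrow\quad v\in\Phi(S').
\end{equation}
A set $S$ is \emph{stable} if $\Phi(S)=S$. We put $S^\circ=\bigcap_j\Phi^j(S)$. The rule is \emph{tame} if $V$ is stable and there is a constant $\Lambda$ such that
\[
\nb\big(V\setminus(V\setminus B)^\circ\big)\le\Lambda\,\nb(B)\qquad\text{for all Borel sets }B\subset V.
\]
\end{definition}

By \eqref{local}, $\Phi$ is monotone, and whether $v\in\Phi(S)$ depends on finitely many sites. Hence a decreasing intersection of stable sets is stable, and $S^\circ$ is the largest stable subset of $S$. A rule on $V$ restricts to a rule on every Borel subset of $V$.

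Every rule becomes tame after a suitable deletion. The argument is an exhaustion in the spirit of Ekeland's variational principle \cite{Ek}.

\begin{lemma}\label{tame}
Let $\Phi$ be a rule on $V$ with $\nb(V)>0$, and let $\delta>0$. There is a Borel set $B\subset V$ with $\nb(B)\le\delta$ such that the restriction of $\Phi$ to $V'=(V\setminus B)^\circ$ is tame.
\end{lemma}

\begin{proof}
Put $\Lambda=\nb(V)/\delta$ and $\theta(B)=\nb(V\setminus(V\setminus B)^\circ)$. The family of Borel sets $B$ with $\theta(B)\ge\Lambda\nb(B)$ contains $\emptyset$. It is closed under increasing countable unions, because $\theta$ is monotone. So it has a member $B$ which is contained in no member of larger measure. Clearly $\nb(B)\le\delta$.

Let $C\subset V'$ be Borel. Then $(V'\setminus C)^\circ=(V\setminus(B\cup C))^\circ$. If $\nb(C)>0$, maximality gives
\[
\nb\big(V'\setminus(V'\setminus C)^\circ\big)=\theta(B\cup C)-\theta(B)<\Lambda\nb(B\cup C)-\Lambda\nb(B)=\Lambda\nb(C).
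\]
If $\nb(C)=0$, then $V'\setminus(V'\setminus C)^\circ$ lies over the null set $\Gamma\pi(C)$.
\end{proof}

The lemma gives no lower bound on the size of $V'$. Such a bound is the main point of the next proposition, which adds a new condition to a tame rule.

\begin{proposition}\label{step}
Let $\Phi$ be a tame rule on $V\subset Y\times\{0,\dots,k\}$, and suppose that $K=K(V)$ has positive measure. Let $E_0$ be bounded, let $0<\eta<1$ and $q=1+\eta$, and let $D_0\subset K$ be Borel with $\nu(D_0)\le\eta^2/8$. Then there are $N$ and $L$ as above, and a tame rule $\Phi'$ on a set
\[
V'\subset\widetilde V:=V\cup\big(K\times\{k+1,\dots,k+L\}\big)\quad\text{with}\quad\nu(K\setminus K(V'))\le\eta,
\]
which have the following property. For $S\subset\widetilde V$ and $y\in K$, write
\[
h_S(y)=\max\big(\{0\}\cup\{q^i:1\le i\le L,\ (y,k+i)\in S\}\big),\qquad I_S=\{h_S>0\}.
\]
If $S\subset V'$ is $\Phi'$-stable, then
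\begin{enumerate}
\item[(i)] $S\cap V$ is $\Phi$-stable;
\item[(ii)] $I_S\subset K(S)\setminus D_0$, and $S$ contains every site of $V$ lying over $E_0[I_S]$;
\item[(iii)] $h_S$ is balanced, and $Nh_S>0$ on $K(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be a tameness constant of $\Phi$. Let $E$ be a bounded symmetric set which contains the diagonal, $E_0$, and a range of $\Phi$. Denote by $\dist$ the path distance in the graph $(Y,E)$, with values in $[0,\infty]$. Choose $\delta>0$ and an integer $R\ge1$ with
\begin{equation}\label{constants}
C_E\big(\delta+\Lambda\delta+\Lambda\nb(V)/R\big)\le\eta^2/8.
\end{equation}
Put $N=\{(x,y)\in K\times K:\dist(x,y)\le R\}$ and $M=\sup_x|N[x]|$. Then choose $L$ with $\log M/(L\log q)\le\eta^2/2$.

For a Borel set $S\subset\widetilde V$, let $\Phi'(S)$ consist of
\begin{itemize}
\item the sites of $\Phi(S\cap V)$, except the sites $(x,0)$ with $Nh_S(x)=0$;
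\item the sites $(y,k+i)\in S$, $i\ge1$, such that
\[
y\notin D_0,\qquad V\cap\pi^{-1}(E[y])\subset S,\qquad\ell_{h_S}(y,q^i)\le q^2.
\]
\end{itemize}
This is a rule on $\widetilde V$, with range $\{\dist\le2R\}$, and its stable sets satisfy (i)--(iii). By Lemma \ref{tame}, there is $B\subset\widetilde V$ with $\nb(B)\le\delta$ such that $\Phi'$ is tame on
\[
V'=\bigcap_{t\ge0}S_t,\qquad\text{where }S_0=\widetilde V\setminus B,\quad S_{t+1}=\Phi'(S_t).
\]
It remains to estimate $\nu(K\setminus K(V'))$. Write $I_t=I_{S_t}$; these sets decrease with $t$.

\emph{Step 1: few sites of $V$ are deleted next to the current set $I_t$.} If $v\in V\cap(S_t\setminus S_{t+1})$, we say that $v$ is deleted at time $t$, and we define its \emph{depth} to be $\dist(\pi v,I_t)$. Let $W_j$ be the Borel set of deleted sites of $V$ of depth at most $j$. Fix $1\le j\le R$, and let $T$ be the largest $\Phi$-stable subset of
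\[
V\setminus\big(B\cup(W_{j+1}\setminus W_j)\big).
\]
We claim that $T\cap W_j=\emptyset$. Otherwise, take $v\in T\cap W_j$ whose deletion time $t$ is minimal. As $\dist(\pi v,I_t)\le R$, the site $v$ is not of the form $(x,0)$ with $Nh_{S_t}(x)=0$. Hence $v\notin\Phi(S_t\cap V)$, whereas $v\in\Phi(T)$. By \eqref{local}, some $v'\in T$ lying over $E[\pi v]$ is not in $S_t$. Since $v'\notin B$, it was deleted at a time $t'<t$, and its depth is
\[
\dist(\pi v',I_{t'})\le\dist(\pi v',I_t)\le j+1.
\]
But $T$ avoids $W_{j+1}\setminus W_j$, so $v'\in T\cap W_j$. This contradicts the choice of $t$ and proves the claim.

The $R$ sets $W_{j+1}\setminus W_j$ are disjoint, so one of them has measure at most $\nb(V)/R$. For that $j$, the claim and the tameness of $\Phi$ give
\begin{equation}\label{W1}
\nb(W_1)\le\nb(W_j)\le\Lambda\big(\delta+\nb(V)/R\big).
\end{equation}

\emph{Step 2: a large weight survives.} Put $D=D_0\cup\big(K\cap E[\pi(B\cup W_1)]\big)$. By \eqref{constants} and \eqref{W1}, $\nu(D)\le\eta^2/4$. Lemma \ref{balance} gives a balanced weight $h$ which vanishes on $D$, with $\nu(\{h=0\})\le\eta$. We show by induction on $t$ that $S_t$ contains
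\[
S^*=\{(y,k+i):i\ge1,\ q^i\le h(y)\}.
\]
This holds for $t=0$, because $h$ vanishes on $K\cap\pi(B)$. Suppose that $S^*\subset S_t$, so that $h_{S_t}\ge h$, and let $(y,k+i)\in S^*$. Then $y\in I_t\setminus D$; in particular $y\notin D_0$. Also
\[
\ell_{h_{S_t}}(y,q^i)\le\ell_h(y,h(y))\le q^2.
\]
Finally, suppose that a site $v\in V$ lying over $E[y]$ is not in $S_t$. Either $v\in B$, or $v$ was deleted at a time $t'<t$. In the second case $v\in W_1$, because $y\in I_t\subset I_{t'}$. Both cases contradict $y\notin D$. Thus $(y,k+i)\in S_{t+1}$.

It follows that $S^*\subset V'$. By (ii), $K(V')\supset I_{V'}\supset\{h>0\}$, and so $\nu(K\setminus K(V'))\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Put $\eta_n=2^{-n-1}$, and let $e\in F_1\subset F_2\subset\cdots$ be finite sets with union $\Gamma$. We construct tame rules $\Phi_n$ on sets $V_n\subset Y\times\{0,\dots,k_n\}$ with bases $K_n$, and an increasing sequence of finite algebras $\Pp_n$ of Borel subsets of $Y$. We start from $V_1=Y\times\{0\}$, $\Phi_1=\mathrm{id}$ and $\Pp_1=\{\emptyset,Y\}$.

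\emph{The induction.} Suppose that $V_n$, $\Phi_n$ and $\Pp_n$ are given. For a set of sites $S$ and $y\in Y$, let the \emph{name} $\tau_n^S(y)$ record, for each $\gamma\in F_n$, the atom of $\Pp_n$ containing $\gamma y$ and the set $\{j\le k_n:(\gamma y,j)\in S\}$. There are finitely many possible names. By Lemma \ref{kernel}, there are an averaging kernel $t_n$ on $K_n$, a set $D_n\subset K_n$ with $\nu(D_n)\le\eta_n^2/8$, and numbers $c_n(\Theta)\in[0,1]$ such that, for every set $\Theta$ of names,
\begin{equation}\label{names}
\Big|\sum_{y:\ \tau_n^{V_n}(y)\in\Theta}t_n(x,y)-c_n(\Theta)\Big|\le\eta_n\qquad(x\in K_n\setminus D_n).
\end{equation}
Apply Proposition \ref{step} to $\Phi_n$, with $\eta_n$, with $D_n$, and with
\[
E_0=\{(x,\gamma y):t_n(x,y)>0,\ \gamma\in F_n\}.
\]
This gives $V_{n+1}$, $\Phi_{n+1}$ and a bounded set $N_n$, with $\nu(K_n\setminus K_{n+1})\le\eta_n$.

We choose the algebras so that their union $\Pp$ contains $\A_0$ and the fixed point sets $\Fix\gamma$, and so that $C(\Pp)$ contains all the functions
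\[
\rho_\gamma,\qquad x\mapsto t_n(x,\gamma x),\qquad x\mapsto\chi_{N_n}(x,\gamma x).
\]
Each stage asks for countably many sets to be added eventually, so a diagonal enumeration achieves this.

\emph{The limit.} Let $S$ be the set of sites which belong to $V_j$ for all large $j$. Put $K=K(S)=\bigcap_nK_n$, so that $\nu(K)\ge1/2$. Let $\A$ be the algebra generated by the $\Gamma$-translates of the sets in $\Pp$ and of the sets $\{y:(y,j)\in S\}$, $j\ge0$.

We have $S\cap(Y\times\{0,\dots,k_{n+1}\})=\bigcap_{j>n}V_j$. By repeated use of (i), this is a decreasing intersection of $\Phi_{n+1}$-stable sets. So it is $\Phi_{n+1}$-stable, and satisfies (ii) and (iii). Let $h_n$ be its weight, extended by $0$ outside $K_n$, and put $I_n=\{h_n>0\}$. Then $h_n$ and $N_nh_n$ are $\A$-simple, and $I_n\subset K\setminus D_n$. If $x\in I_n$ and $t_n(x,y)>0$, then (ii) shows that $y\in K$ and $\tau^S_n(y)=\tau_n^{V_n}(y)$.

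Fix $A\in\A$. For all large $n$, it has the form $\{y:\tau_n^S(y)\in\Theta_n\}$. Writing $c_n=c_n(\Theta_n)$, we get from \eqref{names}
\begin{equation}\label{uniform}
\Big|\sum_{y\in A}t_n(x,y)-c_n\Big|\le\eta_n\qquad\text{for every }x\in I_n.
\end{equation}

\emph{Proof of (b).} By \eqref{MT}, $\nu_K$ satisfies \eqref{conf}. Let $m$ be any state as in (b). Let $\kappa$ be a function supported on a bounded subset of $K\times K$, such that all the functions $x\mapsto\kappa(x,\gamma x)$ belong to $C(\A)$. Then
\begin{equation}\label{MTm}
m\Big(x\mapsto\sum_y\kappa(x,y)\Big)=m\Big(y\mapsto\sum_x\kappa(x,y)\rho(x,y)\Big).
\end{equation}
Indeed, cover the support by the graphs of $\gamma_1,\dots,\gamma_r$. Put $f_i(x)=\kappa(x,\gamma_ix)$ if $\gamma_ix\notin\{\gamma_1x,\dots,\gamma_{i-1}x\}$, and $f_i(x)=0$ otherwise. Then $f_i\in C(\A)$ vanishes off $K\cap\gamma_i^{-1}K$. Apply \eqref{conf} to $f_i$ and $\gamma_i^{-1}$, and sum over $i$.

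First take $\kappa(x,y)=\chi_{N_n}(x,y)h_n(y)/N_nh_n(x)$ for $x\in K$. By (iii) and \eqref{MTm}, $1\le(1+\eta_n)^2m(\chi_{I_n})$. Hence
\[
m(\chi_{I_n})\ge1-2\eta_n.
\]
Next take $\kappa(x,y)=\chi_{I_n}(x)t_n(x,y)$. The function $u(y)=\sum_{x\in I_n}t_n(x,y)\rho(x,y)$ has values in $[0,1]$, and \eqref{MTm} gives $m(u)=m(\chi_{I_n})$. Thus $|m(\chi_A)-m(u\chi_A)|\le2\eta_n$. Finally, \eqref{MTm} for $\kappa(x,y)\chi_A(y)$, together with \eqref{uniform}, gives $|m(u\chi_A)-c_nm(\chi_{I_n})|\le\eta_n$. Altogether,
\[
|m(\chi_A)-c_n|\le5\eta_n.
\]
This applies to $\nu_K$ as well. Therefore $m(\chi_A)=\lim_nc_n=\nu_K(A)$.

\emph{Proof of (a).} If $\nu_K(A)>0$, choose a large $n$ with $c_n>\eta_n$. By (iii), every point of $K$ has an $N_n$-neighbour $x\in I_n$. By \eqref{uniform}, there is $y\in A$ with $t_n(x,y)>0$, and we have seen that $y\in K$. Since $N_n$ and the support of $t_n$ are bounded, (a) follows.
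\end{proof}

\section{Proof of Theorem \ref{main}, Part 3}

We now prove Theorem \ref{model}, and then deduce Theorem \ref{main}. Let $\lambda$ be a left Haar measure on $G$, and let $\Delta$ be the modular function, so that $\int f(ga^{-1})\,d\lambda(g)=\Delta(a)\int f\,d\lambda$. We use three classical facts.
\begin{itemize}
\item For a Borel action of $G$ on a standard Borel space, there are a Borel set $Y$ meeting every orbit and an open neighbourhood $U$ of $e$ such that $Uy\cap Y=\{y\}$ for all $y\in Y$ \cite{Ke}.
\item A Borel graph of bounded degree has Borel colourings of its vertices and of its edges with finitely many colours \cite{KST}.
\item A $\sigma$-finite measure on $G\times Y$ which is invariant (resp.\ quasi-invariant) under left translations of the first factor is equal (resp.\ equivalent) to $\lambda\otimes\nu$ for some $\sigma$-finite measure $\nu$. This follows from Fubini's theorem.
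\end{itemize}
If $p$ is a countable-to-one Borel map and $\omega$ is a measure on its target, the \emph{lift} of $\omega$ is the measure $A\mapsto\int|A\cap p^{-1}(x)|\,d\omega(x)$.

\begin{proof}[Proof of Theorem \ref{model}]
\emph{Step 1: the cross section.} After discarding an invariant null set, the action is free. Take $Y$ and $U$ as above, and a relatively compact, open, symmetric neighbourhood $W$ of $e$ with $W^2\subset U$. Let $\Rr$ be the restriction of the orbit relation to $Y$, and define the Borel cocycle $\alpha:\Rr\to G$ by $x=\alpha(x,y)y$. For fixed $y$, the sets $W\alpha(x,y)$ are disjoint. Comparing right Haar measures, we see that $\Rr_Q=\alpha^{-1}(Q)$ has bounded degree for every compact set $Q$.

The map $\Psi:G\times Y\to X$, $\Psi(g,y)=gy$, is injective on each set $gW\times Y$. So the lift $\widetilde\mu$ of $\mu$ is $\sigma$-finite. It is equivalent to some $\lambda\otimes\nu$, and we take it equal to $\lambda\otimes\nu$ if $\mu$ is invariant. For a Borel automorphism $\gamma$ of $Y$ with graph in $\Rr$, put $a_\gamma(y)=\alpha(\gamma y,y)$ and
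\begin{equation}\label{action}
\gamma(g,y)=(g\,a_\gamma(y)^{-1},\gamma y).
\end{equation}
This map preserves the fibres of $\Psi$, hence also $\widetilde\mu$. It follows that $\Rr$ is nonsingular for $\nu$. Let $\rho$ be its Radon--Nikodym cocycle, as in \eqref{MT}. If $\mu$ is invariant, then \eqref{action} gives $\int(f\circ\gamma)\,\Delta(a_\gamma)\,d\nu=\int f\,d\nu$ for all Borel $f\ge0$, so we take $\rho=\Delta\circ\alpha$. The relation $\Rr$ is ergodic, since $\Psi^{-1}(GA)=G\times A$ for every $\Rr$-invariant set $A$.

By ergodicity, we may replace $Y$ by any Borel subset of positive measure, and $X$ by the saturation of that subset. We first make $\nu(Y)$ finite. Let $(Q_j)$ be compact symmetric neighbourhoods of $e$ whose interiors increase to $G$. Choose $M_j$ so large that the set of $y$ with $\rho(x,y)>M_j$ for some $(x,y)\in\Rr_{Q_j}$ has measure less than $2^{-j-1}\nu(Y)$, and remove these sets. Now $\rho$ is bounded on every $\Rr_Q$. Rescaling $\lambda$, we assume that $\nu(Y)=1$.

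By edge colouring, each $\Rr_{Q_j}$ is the union of the graphs of finitely many Borel involutions of $Y$. Let $\Gamma$ be the group generated by all of them. Its orbit relation is $\Rr$, each $a_\gamma$ has relatively compact range, and each $\rho_\gamma$ is bounded. Choose a countable family $\A_0$ of Borel sets which separates points and contains, for each $\gamma\in\Gamma$,
\begin{itemize}
\item the set $\Fix\gamma$, and a finite partition of its complement into sets $A$ with $\gamma A\cap A=\emptyset$;
\item for each $j$, a finite partition of $Y$ into sets whose images under $a_\gamma$ have diameter at most $1/j$, for a fixed compatible metric on $G$.
\end{itemize}
Let $\A$ and $K$ be given by Proposition \ref{core}.

\emph{Step 2: the space.} Let $Z$ be the Stone space of $\A$. It is compact, metrizable and totally disconnected. It contains $Y$ as a dense Borel subset, and $C(Z)=C(\A)$. The action of $\Gamma$ and the cocycles $a_\gamma$ and $\rho_\gamma$ extend continuously to $Z$. Thus \eqref{action} defines an action of $\Gamma$ on $G\times Z$ which commutes with left translations. We have:
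\begin{enumerate}
\item[(A)] for $z$ in the clopen set $\overline{\Fix\gamma}$, one has $\gamma z=z$, $a_\gamma(z)=e$ and $\rho_\gamma(z)=1$; for all other $z$, one has $\gamma z\ne z$ and $a_\gamma(z)\notin U$;
\item[(B)] for every compact set $Q$ there is a finite set $F\subset\Gamma$ such that, if $a_\gamma(z)\in Q$, then $\gamma$ agrees on $G\times\{z\}$ with some $\gamma'\in F$.
\end{enumerate}
Property (A) follows from the choice of $\A_0$ and the density of $Y$. For (B), take $j$ such that $Q$ lies in the interior of $Q_j$, and let $F$ consist of the involutions covering $\Rr_{Q_j}$. If $y_i\in Y$ tends to $z$, then $a_\gamma(y_i)\in Q_j$ eventually. So $\gamma y_i=\gamma'y_i$ along a subsequence, for some $\gamma'\in F$. Passing to the limit gives $\gamma z=\gamma'z$ and $a_\gamma(z)=a_{\gamma'}(z)$.

Let $Z_0\subset Z$ be the support of $\nu$, which is $\Gamma$-invariant. Put $\Kh=Z_0\cap\overline K$, a clopen subset of $Z_0$. Let $\Om$ be the quotient of $G\times\Kh$ by the restriction of the $\Gamma$-orbit relation, and let $p$ be the quotient map. Since $G\times\Kh$ is open in $G\times Z_0$, the map $p$ is open. The relation is closed by (B), so $\Om$ is Hausdorff. By (A), $p$ is injective on each set $gW\times\Kh$. Hence $p$ is a local homeomorphism, $\Om$ is lcsc, and left translations induce a continuous action of $G$ on $\Om$.

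This action is free. Indeed, if $(kg,z)=\gamma(g,z)$, then $\gamma z=z$, so $a_\gamma(z)=e$ by (A), and $k=e$.

It is also minimal. The preimage of a non-empty invariant open subset of $\Om$ contains $G\times(\overline A\cap\Kh)$ for some $A\in\A$ with $\overline A\cap\Kh\ne\emptyset$. Then $\nu(A\cap K)>0$. Taking closures in Proposition \ref{core}(a), we see that the $\Gamma$-orbit of every point of $\Kh$ meets $\overline A\cap\Kh$. So the open set is all of $\Om$.

On the invariant conull Borel set $G(K\cap Z_0)\subset X$, put $\iota(gy)=p(g,y)$ for $y\in K\cap Z_0$. The fibres of $\Psi$ are the $\Gamma$-orbits in $G\times Y$, so $\iota$ is well defined and injective. It is Borel and equivariant. The lift of $\iota_*\mu$ by $p$ is the restriction of $\widetilde\mu$ to $G\times\Kh$.

\emph{Step 3: the measures.} Consider the cocycle $\beta_\gamma=\rho_\gamma/\Delta(a_\gamma)$. There is a continuous function $w:G\times\Kh\to(0,\infty)$ such that
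\begin{equation}\label{w}
w(g,z)=\beta_\gamma(z)\,w(\gamma(g,z))\qquad\text{whenever }z,\gamma z\in\Kh.
\end{equation}
If $\mu$ is invariant, then $\beta_\gamma=1$ and we take $w=1$. In general, for $0\le\f\in C_c(G\times\Kh)$, let $w_\f(g,z)$ be the sum of $\beta_\gamma(z)\f(\gamma(g,z))$ over the distinct points $\gamma(g,z)\in G\times\Kh$. By (A) and (B), this sum is well defined, locally finite and continuous. It satisfies \eqref{w} by the cocycle identity. Take $w=\sum_j\ep_jw_{\f_j}$, where the sets $\{\f_j>0\}$ cover $G\times\Kh$, and the $\ep_j>0$ are small enough for the series to converge locally uniformly.

The transition maps of the local homeomorphism $p$ are locally given by elements of $\Gamma$. Lifting therefore identifies the Radon measures on $\Om$ with the Radon measures on $G\times\Kh$ which are invariant under the partial maps defined by $\Gamma$. Let $m$ be a finite measure on $\Kh$. For $\psi\in C_c(G\times(\Kh\cap\gamma\Kh))$, put $f(z)=\int(\psi w)(g,z)\,d\lambda(g)$. By \eqref{action} and \eqref{w},
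\[
\int\psi w\,d(\lambda\otimes m)=\int f\,dm,\qquad
\int(\psi\circ\gamma)\,w\,d(\lambda\otimes m)=\int(f\circ\gamma)\rho_\gamma\,dm.
\]
Every continuous function $f$ on $\Kh\cap\gamma\Kh$ arises in this way. Hence $w\cdot(\lambda\otimes m)$ is a lift if and only if $m$ satisfies \eqref{conf}.

In particular, $w\cdot(\lambda\otimes\nu|_{\Kh})$ is the lift of a Radon measure $\omega$. It is equivalent to $\iota_*\mu$, and equal to it if $\mu$ is invariant. By \eqref{w}, the formula
\[
c(k,p(g,z))=w(kg,z)/w(g,z)
\]
defines a continuous function on $G\times\Om$, and $\omega$ satisfies \eqref{RN}.

Let $\omega'$ be any Radon measure satisfying \eqref{RN}. Its lift divided by $w$ is a left-invariant Radon measure, so it equals $\lambda\otimes m$ for a finite measure $m$ on $\Kh$. By the above, $m$ satisfies \eqref{conf}. By Proposition \ref{core}(b), $m$ is a multiple of $\nu|_{\Kh}$, and so $\omega'$ is a multiple of $\omega$. This proves (b). If $\mu$ is invariant, then $c=1$, and we get (a).
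\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under (2) and (3), the positive definite functions $g\mapsto\mu(g\Om_n\cap\Om_n)/\mu(\Om_n)$ belong to $C_0(G)$ and tend to $1$ uniformly on compact sets. So $G$ has the Haagerup property.

Conversely, apply Theorem \ref{model}(a) to the system of Proposition \ref{measurable}, and transport $\mu$ and the sets $X_n$ to $\Om$. This gives (1), (2), (4) and the last assertion. Let $C\subset\Om$ be compact. By regularity, there are compact sets $C_n\subset X_n$ with $\mu(X_n\setminus C_n)\le1$. The measure of $(C\cup C_n)\bigtriangleup X_n$ is bounded, while $\mu(X_n)=2^n$. So the compact sets $C\cup C_n$ satisfy the F{\o}lner condition of (3). Since $C$ is arbitrary, we can choose the sets $\Om_n$ inductively.
\end{proof}

\begin{remark}
Theorem \ref{model}(b) applies to the actions of \cite[Theorem B]{Da2}. Thus a group with the Haagerup property has, for every $s\in[0,1]$, a free minimal action on a lcsc space with a quasi-invariant Radon measure of type $\mathrm{III}_s$ whose Koopman representation is a $C_0$-representation. The Radon--Nikodym cocycle is continuous and determines the measure up to scaling.
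\end{remark}

\begin{remark}\label{compact}
In Theorem \ref{model}, the space $\Om$ cannot always be compact, even if $\mu$ is an invariant probability measure. Let $G$ be the free group on $a,b,c$, and let $H=\langle a,b\rangle$. Split a non-atomic probability space $X'$ into sets $A_n$ of measure $2^{-n}$, $n\ge1$, and let $H$ act on each $A_n$ as a Bernoulli shift. Let $c$ be a measure-preserving involution which, for each $n$, exchanges a subset of $A_n$ of measure $8^{-n}$ with a subset of $A_{n+1}$, and fixes all other points. The action of $G$ on $X'$ is ergodic. So its action on $(X,\mu)=X'\times[0,1]^G$ is ergodic and essentially free.

Let $\mu_n$ be the normalized restriction of $\mu$ to $A_n\times[0,1]^G$. The representation of $H$ on the functions of integral zero in $L^2(\mu_n)$ is a multiple of the regular one. As $H$ is not amenable, there is a constant $C$, independent of $n$, such that
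\[
\int\Big|f-\int f\,d\mu_n\Big|^2d\mu_n\le C\int\big(|f\circ a-f|^2+|f\circ b-f|^2\big)\,d\mu_n.
\]
Suppose that $(X,\mu)$ has a uniquely ergodic model on a compact metrizable space. The measures $\mu_n$ are $H$-invariant and $\Vert c_*\mu_n-\mu_n\Vert\to0$, so they converge weakly to $\mu$ in that model. The inequality then holds for $\mu$ and all continuous $f$, hence for all $f\in L^2(\mu)$. This is impossible, because $H$ is not ergodic on $(X,\mu)$.
\end{remark}

\end{document}
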